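\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{The first linear programming bound via a matrix square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a half-page proof of the first linear programming bound of McEliece, Rodemich, Rumsey, and Welch for binary codes. The proof estimates the diagonal of one matrix, the square root of the noise kernel restricted to the code, from below and from above. It needs no eigenvalue estimate for a Hamming ball, no count of walks, and no information theory. The constant in the bound comes from the fact that a product of two positive semidefinite matrices has nonnegative trace.

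The same fact gives one short proof of both the packing and the covering inequality of Navon and Samorodnitsky, for arbitrary subsets of the cube, and hence the bound for designs.
\end{abstract}

\section{Introduction}

The subject of this paper is the first linear programming bound for binary error-correcting codes, and its aim is to prove this bound with as little as possible.

McEliece, Rodemich, Rumsey, and Welch \cite{mrrw} obtained the bound by constructing a solution to the dual of Delsarte's linear program \cite{dels} out of Krawchouk polynomials. Friedman and Tillich \cite{ft}, for linear codes, and Navon and Samorodnitsky \cite{ns05,ns}, for all codes, showed that the polynomials can be replaced by the spectrum of a Hamming ball. These proofs have two parts. One reduces the bound to the existence of a special function, and the other finds the function, by locating a root or estimating an eigenvalue. Recently Alrabiah and Guruswami \cite{ag} found a different route, which relies instead on theorems about quantum channels.

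We keep the outline of \cite{ag} and show that a few lines of linear algebra suffice to carry it out. The observation which makes this possible is that flipping one bit changes the probability of a biased random string by a bounded factor. This is an inequality between two matrices, and such inequalities survive taking square roots.

We now fix notation and state the results. We write $|x|$ for the Hamming weight of $x\in\cube$, add points modulo $2$, and put $B(s)=\{x:|x|\le s\}$. A set $C\subseteq\cube$ is a \emph{code with minimal distance $d$} if $|x+y|\ge d$ for all distinct $x,y\in C$. Codes are assumed nonempty. With $A(n,d)$ denoting the largest size of such a code, the \emph{asymptotic maximal rate} is
\[
R(\delta)=\limsup_{n\to\infty}\frac1n\log_2A(n,\lfloor\delta n\rfloor).
\]

\begin{theorem}\label{thm:main}
Let $1\le d\le n/2$, and let
\begin{equation}\label{eq:r}
r=\frac n2-\sqrt{(d-1)(n-d+1)}+\sqrt{2n\ln n}.
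\end{equation}
Then every code $C\subseteq\cube$ with minimal distance $d$ satisfies $|C|\le n\,|B(r)|$.
\end{theorem}

Since $r=\frac n2-\sqrt{d(n-d)}+o(n)$, this is the bound of \cite{ns}, with the error term made explicit. For $s\le n/2$ we have $|B(s)|\le2^{nH(s/n)}$, where $H$ is the binary entropy. So the theorem gives the first linear programming bound,
\[
R(\delta)\le H\Big(\tfrac12-\sqrt{\delta(1-\delta)}\Big),\qquad 0<\delta\le\tfrac12 .
\]

The results of \cite{ns} also apply to sets other than balls, and to designs. We recover these as well, though the proof of Theorem~\ref{thm:main} does not use them. Let $A$ be the adjacency matrix of the cube. For a nonempty $B\subseteq\cube$, let $\lambda_B$ be the largest eigenvalue of the principal submatrix of $A$ indexed by $B$. A code $C'$ has \emph{dual distance $d$} (is a \emph{design}) if $\sum_{z\in C'}(-1)^{\ip zu}=0$ whenever $0<|u|<d$.

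\begin{proposition}\label{pro:general}
Let $d\ge1$ and $\lambda_B>n-2d$, and put $\kappa=2d/(\lambda_B-n+2d)$.
\begin{enumerate}
\item[(i)] If $C$ has minimal distance $d$, then $|C|\le\kappa\,|B|$.
\item[(ii)] If $C'$ has dual distance $d$, then $\big|\bigcup_{z\in C'}(z+B)\big|\ge2^n/\kappa$.
\end{enumerate}
\end{proposition}

For $d\le n/2$ and $\lambda_B\ge n-2d+1$ we have $\kappa\le2d\le n$, which gives Propositions 1.1--1.3 of \cite{ns}.\footnote{The restriction $d\le n/2$ is implicit in \cite{ns}. Without it the factor $n$ can fail: take $n=3$, $d=2$, the even-weight code, and a single point as $B$.}

\begin{lemma}\label{lem:ball}
Let $n\ge2$ and $0\le p\le1$. The ball $B$ of radius $pn+\sqrt{2n\ln n}$ has $\lambda_B\ge2n\sqrt{p(1-p)}-1$. In particular, $\lambda_{B(s)}\ge2\sqrt{s(n-s)}-o(n)$ for $0\le s\le n$.
\end{lemma}

For the radius (\ref{eq:r}) the lemma reads $\lambda_{B(r)}\ge n-2d+1$. We obtain the bound of \cite{ns} on the essential covering radius, and with it the first linear programming bound for designs.

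\begin{corollary}
Let $C'$ have dual distance $d$, where $1\le d\le n/2$, and let $r$ be given by (\ref{eq:r}). Then the balls of radius $r$ around the points of $C'$ cover at least $2^n/n$ points. In particular, $|C'|\ge2^n/(n|B(r)|)$.
\end{corollary}

\noindent{\bf Summing up}

Consider the matrix $G=\big((1-2p)^{|x+y|}\big)_{x,y\in C}$, with $p\approx r/n$, and its square root $Q$. The rows of $Q$ are unit vectors, so the numbers $Q(x,y)^2$ describe a random step from one codeword to another. We show that this step changes at most $d-1$ coordinates on average. Any actual move changes at least $d$, so the step stays in place with probability at least $1/d$. Thus $Q$ has a heavy diagonal. But $Q$ is close to a matrix of rank at most $|B(r)|$, and therefore $|C|$ cannot be much larger than $|B(r)|$.

\medskip
\noindent{\bf Related work}
\begin{enumerate}
\item
The closest work is \cite{ag}. In its language, $Q(x,y)^2$ are the outcome probabilities of the pretty good measurement for the pure-state channel, and the outline just given is due to it. For nonlinear codes, \cite{ag} bounds the probability of changing a coordinate by combining three properties of this measurement: closure under coarse-graining, a data-processing inequality, and extremality of the uniform prior. Our contribution is to replace all three by the derivation of (\ref{eq:key}) below. The argument of \cite{ag} ends with the strong converse for classical--quantum channels \cite{win}. The second half of our proof is the familiar typical-subspace argument behind that converse, which in this case amounts to two norm estimates.

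\item
The spectral proofs \cite{ft,ns05,ns,bn,sam} (see also the exposition in \cite{barg}) go through the maximal eigenvalue of a Hamming ball, or of the corresponding tridiagonal matrix, and need an asymptotic estimate for it. The elementary proof of Linial and Loyfer \cite{ll} avoids the eigenvalue. It uses Delsarte's dual program and an asymptotic count of long walks between two levels of the cube. The proof of Theorem~\ref{thm:main} has no step of either kind. The constant is obtained exactly, one coordinate at a time, and the only approximation is a binomial tail bound.

\item
Inequality (\ref{eq:plotkin}) is a weighted form of Plotkin's averaging argument. Multiplying two one-sided inequalities, as we do to get (\ref{eq:key}), is the classical way to reverse the Cauchy--Schwarz inequality \cite{dm}. The proof of Proposition~\ref{pro:general} uses the functions of \cite{ns} and the idea, due to Samorodnitsky \cite{sam}, of bounding a rank. There we claim only a shorter arrangement, which treats codes and designs together.
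\end{enumerate}

\noindent{\bf Extensions and limitations}
\begin{enumerate}
\item
The proof of Theorem~\ref{thm:main} shows that the characters of weight at most $r$, restricted to $C$, span a space of dimension at least $|C|/n$ (compare \cite{sam}). For a linear code this dimension is the number of cosets of $C^\perp$ that meet $B(r)$. So the same proof shows that $C^\perp+B(r)$ covers a $1/n$ fraction of the cube.

\item
We do not know how to apply the square root to nonlinear designs, and Proposition~\ref{pro:general} does use an eigenfunction. We also make no attempt to reach the recent improvements of the bounds of \cite{mrrw} obtained in \cite{oai,ag}.
\end{enumerate}

\section{The proofs}

\subsection{Matrices indexed by points of the cube}

All matrices are real, and inner products and norms are the standard unnormalized ones. For symmetric $K,L$ we write $K\succeq L$ if $K-L$ is positive semidefinite. We use two standard facts about matrices $K,L\succeq0$.
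\begin{enumerate}
\item[(a)] $\tr KL\ge0$. Indeed, $\tr KL=\tr K^{1/2}LK^{1/2}$.
\item[(b)] If $K^2\succeq L^2$, then $K\succeq L$ (L\"owner). Indeed, suppose $(L-K)v=\theta v$ with $\theta>0$ and $\|v\|=1$. Then $\|Lv\|^2-\|Kv\|^2=\theta\ip{(L+K)v}{v}\ge\theta\ip{(L-K)v}{v}=\theta^2>0$, a contradiction.
\end{enumerate}

Fix $X\subseteq\cube$. For $S\in\cube$ let $w_S\in\mathbb R^X$ be given by $w_S(x)=(-1)^{\ip Sx}$. For a real function $F$ on the cube, put
\[
M_F=\sum_SF(S)\,w_Sw_S^{T}.
\]
Every diagonal entry of $M_F$ equals $\sum_SF(S)$, and $F\ge0$ implies $M_F\succeq0$. Let $Z_i$ be the diagonal matrix with entries $(-1)^{x_i}$, $x\in X$. Then $Z_iw_S=w_{S+e_i}$, where $e_i$ is the $i$-th unit vector, and so
\begin{equation}\label{eq:shift}
Z_iM_FZ_i=M_{F(\,\cdot\,+e_i)}.
\end{equation}

The distance enters as follows. Let $Q$ be a symmetric matrix indexed by $X$, with $Q(x,y)=0$ whenever $0<|x+y|<d$. (This condition is vacuous if $X$ has minimal distance $d$.) Then
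\begin{equation}\label{eq:plotkin}
\begin{split}
\sum_{i=1}^n\tr QZ_iQZ_i&=\sum_{x,y}(n-2|x+y|)\,Q(x,y)^2\\
&\le(n-2d)\tr Q^2+2d\sum_xQ(x,x)^2 .
\end{split}
\end{equation}

Finally, let $\mu_p(S)=p^{|S|}(1-p)^{n-|S|}$. By Hoeffding's inequality \cite{hoef}, the strings of weight above $pn+a$ have total measure at most $e^{-2a^2/n}$ for $a\ge0$. Hence
\begin{equation}\label{eq:tail}
\sum_{|S|>pn+\sqrt{2n\ln n}}\mu_p(S)\le n^{-4}.
\end{equation}

\subsection{The proof of Theorem~\ref{thm:main}}

Let $p=\frac12-\frac1n\sqrt{(d-1)(n-d+1)}$. Then $0<p\le\frac12$, and
\[
2n\sqrt{p(1-p)}=n-2d+2,\qquad r=pn+\sqrt{2n\ln n}.
\]
Take $X=C$ and $G=M_{\mu_p}$, and let $Q$ be the positive semidefinite square root of $G$. Since $G(x,x)=1$, the columns of $Q$ are unit vectors and $\tr Q^2=|C|$. We estimate the Euclidean norm of the diagonal of $Q$ from both sides.

\medskip
\noindent\emph{From below.}
Put $t=\sqrt{p/(1-p)}\le1$. Fix $i$, and let $Q'=Z_iQZ_i\succeq0$. We have $\mu_p(S+e_i)\ge t^2\mu_p(S)$ for all $S$, so (\ref{eq:shift}) gives $(Q')^2=Z_iGZ_i\succeq t^2G=(tQ)^2$. By (b), $Q'-tQ\succeq0$. Conjugating by $Z_i$, also $Q-tQ'\succeq0$. By (a),
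\begin{equation}\label{eq:key}
0\le\tr\,(Q'-tQ)(Q-tQ')=(1+t^2)\tr QQ'-2t\,|C| .
\end{equation}
As $2t/(1+t^2)=2\sqrt{p(1-p)}$, summing over $i$ gives $\sum_i\tr QZ_iQZ_i\ge(n-2d+2)|C|$. By (\ref{eq:plotkin}),
\[
\sum_xQ(x,x)^2\ge\frac{|C|}d\ge\frac{2|C|}n .
\]

\noindent\emph{From above.}
Let $P$ be the orthogonal projection onto the span of $\{w_S:|S|\le r\}$, and write $Q=PQ+(I-P)Q$. The entry $(PQ)(x,x)$ is the inner product of row $x$ of $P$ with a unit vector. So the diagonal of $PQ$ has squared norm at most $\tr P^2=\rank P\le|B(r)|$. By (\ref{eq:tail}), the squares of all the entries of $(I-P)Q$ sum to
\[
\tr\,(I-P)G(I-P)=\sum_{|S|>r}\mu_p(S)\,\|(I-P)w_S\|^2\le n^{-4}|C| .
\]

\medskip
The triangle inequality now gives $\sqrt{2|C|/n}\le\sqrt{|B(r)|}+n^{-2}\sqrt{|C|}$. Since $n^{-2}\le(\sqrt2-1)/\sqrt n$ for $n\ge2$, it follows that $|C|\le n|B(r)|$. \qed

\subsection{The proof of Proposition~\ref{pro:general}}

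By the Perron--Frobenius theorem, the submatrix of $A$ indexed by $B$ has a nonnegative eigenvector $f\ne0$ with eigenvalue $\lambda_B$. Extended by zero, it satisfies $Af\ge\lambda_Bf$ on the whole cube. For (i), take $X=C$ and $F=f$. For (ii), take $X=\cube$ and $F=\sum_{z\in C'}f(\,\cdot\,+z)$. In both cases $F\ge0$ and $AF\ge\lambda_BF$, and it suffices to show that $|X|\le\kappa\,|\supp F|$.

Let $Q=M_F\ne0$. Inequality (\ref{eq:plotkin}) applies to $Q$: in case (i) there is nothing to check, and in case (ii) we have $Q(x,y)=M_f(x,y)\sum_{z\in C'}(-1)^{\ip z{x+y}}$, which vanishes for $0<|x+y|<d$. By (\ref{eq:shift}),
\[
\sum_iZ_iQZ_i-\lambda_BQ=M_{AF-\lambda_BF}\succeq0 .
\]
So by (a), the left side of (\ref{eq:plotkin}) is at least $\lambda_B\tr Q^2$. Therefore
\[
\frac{\tr Q^2}\kappa\le\sum_xQ(x,x)^2=\frac{(\tr Q)^2}{|X|}\le\frac{\rank Q\cdot\tr Q^2}{|X|}.
\]
The equality holds because the diagonal of $Q$ is constant, and the last step is the Cauchy--Schwarz inequality for its nonzero eigenvalues. Since $\rank Q\le|\supp F|$, we are done. \qed

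\subsection{The proof of Lemma~\ref{lem:ball}}

The unit vector $g=\sqrt{\mu_p}$ has $\ip{Ag}g=2n\sqrt{p(1-p)}$, each coordinate contributing $2\sqrt{p(1-p)}$. Let $f=g\cdot1_B$. Then $\|f\|\le1$, and $\|g-f\|\le n^{-2}$ by (\ref{eq:tail}). Since $\lambda_B\ge0$ and $\|A\|\le n$,
\[
\lambda_B\ge\ip{Af}f=\ip{Ag}g-\ip{A(g-f)}{g+f}\ge2n\sqrt{p(1-p)}-\frac2n .
\]
This proves the first claim. The second is trivial for $s\le\sqrt{2n\ln n}$, and otherwise follows on taking $pn=s-\sqrt{2n\ln n}$. \qed

\end{document}
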